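\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{subsubsection}{section}
\numberwithin{equation}{subsubsection}

\theoremstyle{plain}
\swapnumbers
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\DGG}{\mathtt{G}}
\newcommand{\DGK}{\mathtt{K}}
\newcommand{\DGH}{\mathtt{H}}
\newcommand{\Res}{\mathtt{Res}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\AOp}{\mathsf{A}}
\newcommand{\BOp}{\mathsf{B}}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\DOp}{\mathsf{D}}
\newcommand{\JOp}{\mathsf{J}}
\newcommand{\LOp}{\mathsf{L}}
\newcommand{\MOp}{\mathsf{M}}
\newcommand{\NOp}{\mathsf{N}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\SOp}{\mathsf{S}}
\newcommand{\VOp}{\mathsf{V}}

\title[The comparison theorem for the Sullivan model of operads]
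{A direct proof of the comparison theorem for the Sullivan model of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fresse's rational homotopy theory assigns a Hopf cochain dg-cooperad $\Omega^*_{\sharp}(\POp)$ to an operad in simplicial sets $\POp$.
Its main theorem asserts that $\Omega^*_{\sharp}(\POp)(r)$ is quasi-isomorphic to the Sullivan dg-algebra of the space $\POp(r)$
when $\POp$ is cofibrant, $\POp(1)$ is connected, and all components of $\POp$ have a rational homology of finite type.
We give a short and self-contained proof of this theorem, which involves no homotopy theory of cooperads.
We realize $\Omega^*_{\sharp}(\POp)(r)$ as an algebra of differential forms on $\POp(r)$,
we filter this algebra by means of the powers of the augmentation ideal of $\QQ[\POp]$,
and we show that the comparison morphism is a K\"unneth morphism on each layer.
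\end{abstract}

\maketitle

\section*{Introduction}

The Sullivan dg-algebras $\Omega^*(\POp(r))$ of the components of an operad in simplicial sets $\POp$ do not form a cooperad,
because the K\"unneth morphism $\Omega^*(X)\otimes\Omega^*(Y)\rightarrow\Omega^*(X\times Y)$ is not invertible.
In~\cite{FresseBook}, Fresse solved this problem for the operads such that $\POp(1) = *$,
and in~\cite{FresseExtended} he extended the solution to operads with an arbitrary term in arity one.
The Sullivan realization functor carries Hopf cochain dg-cooperads to operads, and he defines the model $\Omega^*_{\sharp}(\POp)$ by adjunction.
The theory then rests on a comparison theorem~\cite[Theorem 2.3]{FresseExtended}:
the natural morphism
\begin{equation*}
\chi: \Omega^*_{\sharp}(\POp)(r)\rightarrow\Omega^*(\POp(r))
\end{equation*}
is a quasi-isomorphism when $\POp$ is cofibrant, $\POp(1)$ is connected, and the spaces $\POp(r)$ have a rational homology of finite type.
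The purpose of this paper is to prove this statement, under exactly these assumptions, by an elementary method.

The proof of~\cite{FresseExtended} treats an operadic James construction first, and then resolves $\POp$ by such objects.
The passage from the resolution to $\POp$ requires model structures on dg-cooperads and on Hopf dg-cooperads, a Quillen adjunction,
the Reedy cofibrancy and the geometric realization of the resolution,
and a computation of the totalization of cosimplicial cooperads, which involves the cobar-bar duality and simplicial framings.
Willwacher's extension of the theorem to colored operads~\cite{Willwacher} follows the same argument, and we are not aware of another one.

We need none of these constructions. We start with the remark that the K\"unneth morphism is injective.
It follows that $\chi$ is an inclusion: the object $\Omega^*_{\sharp}(\POp)$ is the largest conilpotent cooperad that consists of forms on $\POp$.
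Let $\JOp$ be the augmentation ideal of the linear operad $\QQ[\POp]$, and set $\VOp = \JOp/\JOp^2$.
We say that a form has order at most $k$ when it vanishes on $\JOp^{k+1}$.
The main step is to prove that the forms of order at most $k$ in $\Omega^*_{\sharp}(\POp)$, taken modulo the forms of lower order,
are the tensor products of forms on $\VOp$ arranged on the trees with $k$ vertices.
To produce a form with a prescribed leading term, we forget about the differential.
The problem is then to lift a morphism defined on $\POp$ through an acyclic fibration of operads, which we can do since $\POp$ is cofibrant.
The K\"unneth theorem now settles the comparison in each order,
and we conclude because the connectivity of $\JOp^k(r)$ tends to infinity with $k$.

Several of these ideas have a classical origin.
Our description of $\Omega^*_{\sharp}(\POp)$ imitates the definition of representative functions on a group and of the finite dual of an algebra
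(see~\cite[Chapter VI]{Sweedler}), and it starts from a reformulation of the adjunction which is recorded in~\cite[Proposition 2.9]{FresseExtended}.
Our filtration is modeled on the length filtration of Chen's iterated integrals,
and on its duality with the powers of an augmentation ideal~\cite{Chen}.
The connectivity of $\JOp^k$ is an operadic version of theorems of Curtis~\cite{Curtis} and Quillen~\cite[\S 6]{Quillen}.
We prove it in the manner of Harper and Hess~\cite{HarperHess}, by a cotriple resolution, which we only use as a double complex of vector spaces.
The count of unary vertices behind this estimate also underlies the study of the James construction in~\cite{FresseExtended}.
We mention these sources for credit only.
Our proofs rely on nothing but simplicial linear algebra, the basic properties of Sullivan's forms,
and the definition of a cofibrant operad.

We extend Sullivan's forms to simplicial vector spaces in the first section.
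We give our description of $\Omega^*_{\sharp}(\POp)$ in the second section,
and we state and prove the comparison theorem in the third one.

\section{The differential forms on simplicial vector spaces}\label{sec:forms}
We have to evaluate forms on ideals and on quotients of the operad $\QQ[\POp]$, and hence on simplicial vector spaces which have no simplicial basis.
We set up this slight extension of the Sullivan functor in this section.

\subsubsection{The linear extension of the Sullivan functor}\label{forms:definition}
We work over $\QQ$. For a simplicial vector space $V$, we write $\pi_*(V)$ for the homology of the associated chain complex,
so that $\pi_*(\QQ[X]) = \DGH_*(X,\QQ)$ for a simplicial set $X$.
We say that $V$ has finite type when each $\pi_n(V)$ is finite dimensional.
We freely use the Dold--Kan equivalence and the Eilenberg--Zilber formula $\pi_*(V\otimes W)\simeq\pi_*(V)\otimes\pi_*(W)$,
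where the tensor product is formed dimensionwise (see~\cite[Chapter 8]{Weibel}).

Let $\Omega^*(\Delta^n)$ be the commutative dg-algebra of polynomial forms on the $n$-simplex.
A $q$-form on a simplicial set $X$ is a simplicial map $X\rightarrow\Omega^q(\Delta^{\bullet})$, and these forms make up the dg-algebra $\Omega^*(X)$.
We use the following classical facts (see~\cite[\S\S 1--2]{BousfieldGugenheim} or~\cite[\S 10]{FHT});
the last one combines the multiplicative de Rham theorem with the K\"unneth formula.
\begin{enumerate}
\item[(a)] The simplicial vector space $\Omega^q(\Delta^{\bullet})$ is a contractible Kan complex, for every $q\geq 0$.
\item[(b)] The unit $\QQ\rightarrow\Omega^*(\Delta^n)$ is a quasi-isomorphism, for every $n\geq 0$.
\item[(c)] The morphism of dg-algebras $\nabla: \Omega^*(X)\otimes\Omega^*(Y)\rightarrow\Omega^*(X\times Y)$
is a quasi-isomorphism when $\QQ[X]$ and $\QQ[Y]$ have finite type.
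\end{enumerate}

For a simplicial vector space $V$, we let $\Omega^q(V)$ be the space of \emph{linear} simplicial maps $V\rightarrow\Omega^q(\Delta^{\bullet})$.
We get a cochain complex $\Omega^*(V) = \bigoplus_q\Omega^q(V)$, and we identify $\Omega^*(\QQ[X])$ with $\Omega^*(X)$.
The K\"unneth morphism extends to a natural morphism of complexes
\begin{equation*}
\nabla: \Omega^*(V)\otimes\Omega^*(W)\rightarrow\Omega^*(V\otimes W),\qquad\nabla(\alpha\otimes\beta)(v\otimes w) = \alpha(v)\beta(w),
\end{equation*}
which is associative and graded symmetric. We keep the notation $\nabla$ when there are more than two factors.

\begin{prop}\label{prop:forms}\leavevmode
\begin{enumerate}
\item The functor $\Omega^*$ is exact on simplicial vector spaces, and we have a natural isomorphism $\DGH^q(\Omega^*(V))\simeq\Hom(\pi_q(V),\QQ)$.
\item The morphism $\nabla$ is always injective.
\item The morphism $\nabla$ is a quasi-isomorphism when $V$ and $W$ have finite type.
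\end{enumerate}
The last two assertions hold for any finite number of factors.
\end{prop}

\begin{proof}
(1) We pass to non-negatively graded chain complexes by the Dold--Kan equivalence.
Let $E(U,q)$ be the complex which has a vector space $U$ in degrees $q+1$ and $q$, with the identity as differential.
A chain map $N\rightarrow E(U,q)$ amounts to a linear map $N_q\rightarrow U$. Hence $E(U,q)$ is an injective object,
and so is every acyclic complex, being a product of such complexes.
By~(a), the objects $\Omega^q(\Delta^{\bullet})$ are injective, which gives the exactness.
By~(b), they form an injective resolution of the constant object $\QQ$, so that $\DGH^q(\Omega^*(V)) = \Ext^q(V,\QQ)$.
The resolution $\QQ\rightarrow E(\QQ,0)\rightarrow E(\QQ,1)\rightarrow\cdots$ identifies this group with $\Hom(\pi_q(V),\QQ)$.

(2) Let $s: \Delta^{p+q}\rightarrow\Delta^p$ and $t: \Delta^{p+q}\rightarrow\Delta^q$ be given on vertices by $s(i) = \min(i,p)$ and $t(i) = \max(i-p,0)$.
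The map $(s,t)$ is an isomorphism between the affine spaces spanned by $\Delta^{p+q}$ and by $\Delta^p\times\Delta^q$.
Hence $a\otimes b\mapsto s^*(a)t^*(b)$ is an isomorphism from $\Omega^*(\Delta^p)\otimes\Omega^*(\Delta^q)$ to $\Omega^*(\Delta^{p+q})$.
Suppose that $\nabla(\sum_j\alpha_j\otimes\beta_j) = 0$, where the forms $\alpha_j$ are linearly independent.
We evaluate on $s^*v\otimes t^*w$ to get $\sum_j\alpha_j(v)\otimes\beta_j(w) = 0$, for all $p,q$, all $v\in V_p$ and all $w\in W_q$.
For any linear form $\ell$ on $\Omega^*(\Delta^q)$, we therefore have $\sum_j\ell(\beta_j(w))\alpha_j = 0$, and hence $\ell(\beta_j(w)) = 0$.
Thus $\beta_j = 0$ for all $j$.

(3) A basis of $\pi_*(V)$ gives a weak-equivalence $\QQ[X]/\QQ[*]\rightarrow V$, where $X$ is a wedge of spheres, finitely many in each dimension.
We do the same for $W$. By~(1), the source and the target of $\nabla$ carry weak-equivalences in each variable to quasi-isomorphisms.
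Since $\QQ[X]/\QQ[*]$ is a direct summand of $\QQ[X]$, the assertion follows from~(c).

The case of several factors follows by induction.
\end{proof}

\section{The operadic Sullivan model and the representative forms}\label{sec:model}
We recall the definition of $\Omega^*_{\sharp}(\POp)$ in the first two paragraphs of this section,
and we identify this object with a collection of forms on $\POp$ afterwards.
Throughout the section, $\POp$ is an arbitrary operad in simplicial sets.
As in~\cite{FresseExtended}, all operads, cooperads and symmetric sequences are concentrated in arities $r>0$.

\subsubsection{The conventions on trees and on cooperads}\label{model:cooperads}
A tree of arity $r$ is a rooted tree whose leaves are labeled by $1,\dots,r$ and whose vertices $v$ have $r_v\geq 1$ inputs.
We pick one tree $T$ in each isomorphism class, and we write $\sharp T$ for its number of vertices. We allow the unit tree, for which $\sharp T = 0$.
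Trees have no non-trivial automorphism, and only finitely many of them have a given arity and a given number of vertices.
In a tree of arity $r$, at most $r-1$ vertices have several inputs, so that at least $\sharp T-r+1$ vertices are unary.
For a symmetric sequence $\MOp$, we set $\MOp_T = \bigotimes_v\MOp(r_v)$.
The free operad on $\MOp$ is $\Free(\MOp)(r) = \bigoplus_T\MOp_T$, where $T$ runs over the trees of arity $r$.
We write $\Free_k(\MOp)$, $\Free_{\leq k}(\MOp)$ and $\Free_{\geq k}(\MOp)$ for the parts of this sum where $\sharp T = k$, $\sharp T\leq k$ and $\sharp T\geq k$.

By a \emph{graded cooperad}, we mean a cooperad $\DOp$ in non-negatively graded vector spaces, without differential,
which is coaugmented and conilpotent.
Thus we have coproducts $\circ_i^*: \DOp(k+l-1)\rightarrow\DOp(k)\otimes\DOp(l)$, a counit $\eta^*: \DOp(1)\rightarrow\QQ$,
and a group-like element $1\in\DOp(1)$, which gives a splitting $\DOp = \QQ 1\oplus\bar{\DOp}$.
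We define $\bar{\rho}_T: \DOp(r)\rightarrow\bar{\DOp}_T$ by iterating the coproducts along $T$ and by projecting each factor onto $\bar{\DOp}$.
Conilpotence means that, for each $x\in\DOp(r)$, we have $\bar{\rho}_T(x) = 0$ for all but finitely many $T$.
A \emph{Hopf cochain dg-cooperad} is a cooperad $\AOp$ in non-negatively graded commutative dg-algebras
which forms a graded cooperad in this sense, with the unit of $\AOp(1)$ as coaugmentation.

The cofree graded cooperad $\Free^c(\NOp)$ on a graded symmetric sequence $\NOp$ has the same components as $\Free(\NOp)$,
and its coproducts cut the trees along an edge.
For $x\in\NOp_T$, the tensor $\bar{\rho}_S(x)$ is a sum over the decompositions of $T$ into subtrees, each with at least one vertex, arranged according to $S$.
In particular:
\begin{equation}\label{eq:cofree}
\bar{\rho}_T(x) = x,\qquad\text{and}\qquad\bar{\rho}_S(x) = 0\quad\text{if $\sharp S\geq\sharp T$ and $S\neq T$}.
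\end{equation}

\subsubsection{The definition of the operadic Sullivan model}\label{model:definition}
For a graded cooperad $\DOp$, let $\DGK(\DOp)(r)_n$ be the set of degree-preserving linear maps $f: \DOp(r)\rightarrow\Omega^*(\Delta^n)$,
subject to $f(1) = 1$ when $r=1$.
These sets form an operad in simplicial sets $\DGK(\DOp)$, a convolution operad (see~\cite[\S 1]{BergerMoerdijk}).
Its unit is $\eta^*$, and $f\circ_i g$ is the composite of $\circ_i^*$, of $f\otimes g$, and of the product of $\Omega^*(\Delta^n)$.

By an exchange of variables, a morphism of operads $\POp\rightarrow\DGK(\DOp)$ amounts to a collection
of degree-preserving equivariant linear maps $\phi: \DOp(r)\rightarrow\Omega^*(\POp(r))$
such that
\begin{equation*}
\phi(1) = 1,\qquad\phi(x)(1) = \eta^*(x),\qquad(\circ_i)^*\phi(y) = \nabla(\phi\otimes\phi)(\circ_i^* y),
\end{equation*}
for $x\in\DOp(1)$ and $y\in\DOp(k+l-1)$.
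Here we evaluate $\phi(x)$ on the operadic unit $1\in\POp(1)$, and $(\circ_i)^*$ is the pullback of forms along $\circ_i: \POp(k)\times\POp(l)\rightarrow\POp(k+l-1)$.
We call such a collection $\phi$ a \emph{representation} of $\DOp$ on $\POp$.

The Sullivan realization of a Hopf cochain dg-cooperad $\AOp$ is the suboperad $\DGG(\AOp)\subset\DGK(\AOp)$ formed by the morphisms of dg-algebras.
The morphisms $\POp\rightarrow\DGG(\AOp)$ are therefore the representations of $\AOp$ on $\POp$ which consist of morphisms of dg-algebras.
By definition~\cite[\S 2.1]{FresseExtended}, the object $\Omega^*_{\sharp}(\POp)$ is the Hopf cochain dg-cooperad such that these morphisms $\POp\rightarrow\DGG(\AOp)$
correspond, bijectively and naturally in $\AOp$, to the morphisms of Hopf cochain dg-cooperads $\AOp\rightarrow\Omega^*_{\sharp}(\POp)$.
The comparison morphism $\chi$ is the representation that corresponds to the identity of $\Omega^*_{\sharp}(\POp)$.

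\subsubsection{The augmentation ideal}\label{model:ideal}
Let $\LOp = \QQ[\POp]$. This operad in simplicial vector spaces has an augmentation $\epsilon$,
which is the sum of the coefficients in arity one and which is zero in higher arities.
We set $\JOp = \ker(\epsilon)$, so that $\LOp = \QQ 1\oplus\JOp$.
The composition along a tree of arity $r$ gives a map $\mu_T: \JOp_T\rightarrow\LOp(r)$, and we set
\begin{equation*}
\JOp^k(r) = \sum_{\sharp T\geq k}\mu_T(\JOp_T),\qquad\VOp = \JOp/\JOp^2.
\end{equation*}
We have $\JOp^0 = \LOp$, $\JOp^1 = \JOp$, and $\JOp^a\circ_i\JOp^b\subset\JOp^{a+b}$ for all $a,b\geq 0$.

Let $\phi$ be a representation of $\DOp$ on $\POp$.
Let $\bar{\phi}: \bar{\DOp}(r)\rightarrow\Omega^*(\JOp(r))$ be given by $\phi$ followed by the restriction to $\JOp(r)$,
and let $\bar{\phi}_T$ be the tensor product of these maps over the vertices of $T$.
We iterate the relation between $\phi$ and the coproducts, and we use that the form $\phi(1) = 1$ vanishes on $\JOp(1)$. We obtain:
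\begin{equation}\label{eq:treewise}
\phi(x)\circ\mu_T = \nabla\bar{\phi}_T(\bar{\rho}_T(x))\quad\text{in $\Omega^*(\JOp_T)$}.
\end{equation}
This formula does not depend on the conilpotence of $\DOp$.

\subsubsection{The representative forms}\label{model:representative}
We call \emph{representative family} a collection of graded subspaces $\SOp(r)\subset\Omega^*(\POp(r))$,
stable under the symmetric groups, with $1\in\SOp(1)$, and such that:
\begin{enumerate}
\item[(R1)] we have $(\circ_i)^*\SOp(k+l-1)\subset\nabla(\SOp(k)\otimes\SOp(l))$, for all $k,l,i$;
\item[(R2)] each form $\omega\in\SOp(r)$ vanishes on $\JOp^m(r)$ for some $m$, which may depend on $\omega$.
\end{enumerate}
The image of a representation of a graded cooperad is a representative family:
condition (R1) holds by definition, and (R2) follows from~\eqref{eq:treewise} and from conilpotence.
The constant forms also make up a representative family.
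Indeed, the linear extension of the form $1$ is multiplicative with respect to the compositions of $\LOp$ and vanishes on $\JOp(1)$,
hence on $\JOp^r(r)$, because a tree of arity $r$ with at least $r$ vertices has a unary vertex.

Any sum of representative families is a representative family. We denote the largest one by $\COp$.

\begin{prop}\label{prop:model}
The collection $\COp$ is a Hopf cochain dg-cooperad. We have $\Omega^*_{\sharp}(\POp) = \COp$,
and the comparison morphism $\chi$ is the inclusion $\COp(r)\subset\Omega^*(\POp(r))$.
\end{prop}

\begin{proof}
We first check that $\COp(r)$ is a dg-subalgebra of $\Omega^*(\POp(r))$. It contains the constants.
It is stable under the differential $d$, since $\COp+d\COp$ is a representative family.
The products $\omega\omega'$ of elements of $\COp$ span a collection which satisfies (R1), because $(\circ_i)^*$ and $\nabla$ are morphisms of algebras.
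To check (R2), we write $\omega\omega' = \nabla(\omega\otimes\omega')\circ\delta$,
where $\delta: \LOp(r)\rightarrow\LOp(r)\otimes\LOp(r)$ is the morphism of operads such that $\delta(p) = p\otimes p$ for $p\in\POp(r)$.
We have $\delta(\JOp)\subset\JOp\otimes\LOp+\LOp\otimes\JOp$.
This is trivial in arity $r>1$, and follows from $\delta(p-1) = (p-1)\otimes p+1\otimes(p-1)$ in arity one.
Hence $\delta(\JOp^m)\subset\sum_{a+b=m}\JOp^a\otimes\JOp^b$.
If $\omega$ vanishes on $\JOp^a$ and $\omega'$ vanishes on $\JOp^b$, then $\omega\omega'$ therefore vanishes on $\JOp^{a+b}$.
So the products span a representative family, and belong to $\COp$.

Since $\nabla$ is an injective morphism of dg-algebras, condition (R1) gives unique morphisms of dg-algebras
$\circ_i^*: \COp(k+l-1)\rightarrow\COp(k)\otimes\COp(l)$ such that $\nabla\circ_i^* = (\circ_i)^*$.
We set $\eta^*(\omega) = \omega(1)$.
The cooperad axioms can be checked after composition with $\nabla$, and they are then the pullbacks of the operad axioms of $\POp$.
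We apply~\eqref{eq:treewise} to the inclusion $\phi$ of $\COp$.
The map $\bar{\phi}$ is injective in this case, because $\LOp = \QQ 1\oplus\JOp$ and the forms of $\bar{\COp}(1)$ vanish on $1$.
Hence $\bar{\rho}_T(\omega) = 0$ as soon as $\omega$ vanishes on $\JOp^m$ and $\sharp T\geq m$. Thus $\COp$ is conilpotent by (R2).

Finally, let $\phi$ be a representation of a Hopf cochain dg-cooperad $\AOp$ by morphisms of dg-algebras.
Its image is a representative family, and so lies in $\COp$.
The resulting map $\AOp\rightarrow\COp$ preserves the coproducts, by the injectivity of $\nabla$ again, and is a morphism of Hopf cochain dg-cooperads.
Conversely, every such morphism gives a representation by morphisms of dg-algebras when we compose it with the inclusion.
This is the universal property which defines $\Omega^*_{\sharp}(\POp)$ and $\chi$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}
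We use the standard model structure on operads in simplicial sets (see~\cite{BergerMoerdijk} and~\cite[\S II.8.2]{FresseBook}).
Thus, an operad is cofibrant when it has the left lifting property with respect to the morphisms which are acyclic Kan fibrations in each arity.
Equivalently, it is a retract of an operad built from the unit operad by attaching free cells,
that is, by a transfinite sequence of pushouts of the morphisms of free operads induced by the inclusions $\Sigma_r\times\partial\Delta^m\subset\Sigma_r\times\Delta^m$.
The goal of this section is the following statement.

\begin{thm}[{Fresse~\cite[Theorem 2.3]{FresseExtended}}]\label{thm:main}
Let $\POp$ be a cofibrant operad in simplicial sets, with no term in arity zero.
Suppose that $\POp(1)$ is connected and that $\DGH_n(\POp(r),\QQ)$ is finite dimensional for all $n$ and $r$.
The morphism of commutative cochain dg-algebras
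\begin{equation*}
\chi: \Omega^*_{\sharp}(\POp)(r)\rightarrow\Omega^*(\POp(r))
\end{equation*}
is then a quasi-isomorphism, for every $r>0$.
\end{thm}

We keep the notation $\LOp$, $\JOp$, $\VOp$, $\COp$ of the previous section, for an operad $\POp$ which satisfies these assumptions.
The proof consists of two propositions. The first one concerns the powers of $\JOp$ and involves no forms.

\begin{prop}\label{prop:ideal}
Let $k\geq 1$ and $r\geq 1$.
\begin{enumerate}
\item The maps $\mu_T$ induce an isomorphism $\Free_k(\VOp)(r)\simeq\JOp^k(r)/\JOp^{k+1}(r)$.
\item We have $\pi_n(\JOp^k(r)) = 0$ for $n\leq k-r$.
\item The simplicial vector space $\VOp(r)$ has finite type.
\end{enumerate}
\end{prop}

\begin{proof}
In a fixed simplicial dimension $n$, the attachment of a free cell only adjoins free generators to an operad.
Hence $\POp_n$ is a retract of a free operad in sets, on a symmetric sequence $X$ say.
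The linearization of this free operad is $\Free(\QQ[X])$,
and the change of unary generators $x\mapsto x-1$ identifies its augmentation ideal with $\Free_{\geq 1}(\QQ[X])$.
So $\LOp_n$ is a retract, as an augmented operad, of a free operad $\Free(\MOp)$ with augmentation ideal $\Free_{\geq 1}(\MOp)$.

The map of assertion~(1) is defined and natural for all augmented operads.
It is an isomorphism for $\Free(\MOp)$, where the $k$th power of the augmentation ideal is $\Free_{\geq k}(\MOp)$.
It is therefore an isomorphism for each $\LOp_n$, which proves~(1).

Call a symmetric sequence of simplicial vector spaces $\MOp$ \emph{admissible} if all $\MOp(r)$ have finite type and $\pi_0(\MOp(1)) = 0$.
Our assumptions on the spaces $\POp(r)$ say that $\JOp$ is admissible.
If $\MOp$ is admissible, then $\pi_*(\MOp_T) = \bigotimes_v\pi_*(\MOp(r_v))$ is finite dimensional in each degree,
and vanishes in the degrees less than the number of unary vertices of $T$. This number is at least $\sharp T-r+1$, so that
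\begin{equation}\label{eq:estimate}
\pi_n(\Free_{\geq k}(\MOp)(r)) = 0\quad\text{for $n\leq k-r$}.
\end{equation}
In particular, only finitely many trees contribute to $\pi_n(\Free_{\geq 1}(\MOp)(r))$, and $\Free_{\geq 1}(\MOp)$ is admissible.
By induction, the sequences defined by $\MOp^{(0)} = \JOp$ and $\MOp^{(p+1)} = \Free_{\geq 1}(\MOp^{(p)})$ are all admissible.

For an augmented operad in vector spaces $\BOp$, with augmentation ideal $\bar{\BOp}$,
let $\Res_{\bullet}(\BOp)\rightarrow\BOp$ be the simplicial resolution associated to the cotriple $\BOp\mapsto\Free(\bar{\BOp})$.
When $\BOp$ is free, this resolution has extra degeneracies, which are morphisms of augmented operads (see~\cite[\S 8.6]{Weibel}).
For any functor $\Phi$ from augmented operads to vector spaces, the complex
\begin{equation*}
\cdots\rightarrow\Phi(\Res_1(\BOp))\rightarrow\Phi(\Res_0(\BOp))\rightarrow\Phi(\BOp)\rightarrow 0
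\end{equation*}
is then exact. It remains exact when $\BOp$ is a retract of a free operad, and hence when $\BOp = \LOp_n$.
Since $\Res_p(\LOp) = \Free(\MOp^{(p)})$, the double complex $\Phi(\Res_p(\LOp_n))$ gives a first quadrant spectral sequence
\begin{equation*}
E^1_{pq} = \pi_q(\Phi(\Free(\MOp^{(p)})))\Rightarrow\pi_{p+q}(\Phi(\LOp)).
\end{equation*}
For $\Phi(\BOp) = \bar{\BOp}^k(r)$, we have $E^1_{pq} = \pi_q(\Free_{\geq k}(\MOp^{(p)})(r))$, and~(2) follows from~\eqref{eq:estimate}.
For $\Phi(\BOp) = \bar{\BOp}(r)/\bar{\BOp}^2(r)$, we have $E^1_{pq} = \pi_q(\MOp^{(p)}(r))$, which is finite dimensional, and~(3) follows.
\end{proof}

\subsubsection{The filtration by the order}\label{comparison:filtration}
Let $F_k\COp(r)$ be the subcomplex of $\COp(r)$ formed by the forms which vanish on $\JOp^{k+1}(r)$.
Equivalently, $F_k\COp(r) = \COp(r)\cap\Omega^*(\LOp(r)/\JOp^{k+1}(r))$.
By (R2), the complex $\COp(r)$ is the union of these subcomplexes.
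For $k\geq 1$, we define the \emph{leading term} of a form $\omega\in F_k\COp(r)$ as its restriction to $\JOp^k(r)$.
By Proposition~\ref{prop:ideal}(1), this gives a morphism of complexes
\begin{equation*}
\lambda: F_k\COp(r)\rightarrow\Omega^*(\JOp^k(r)/\JOp^{k+1}(r)) = \bigoplus_{\sharp T = k}\Omega^*(\VOp_T),
\qquad\lambda(\omega) = (\omega\circ\mu_T)_T,
\end{equation*}
whose kernel is $F_{k-1}\COp(r)$.
Let $\NOp$ be the symmetric sequence such that $\NOp(r) = \Omega^*(\VOp(r))$.
The target of $\lambda$ receives the injective K\"unneth morphisms $\nabla: \NOp_T\rightarrow\Omega^*(\VOp_T)$.

\begin{prop}\label{prop:leading}
The image of $\lambda$ is $\bigoplus_{\sharp T = k}\nabla(\NOp_T)$.
\end{prop}

\begin{proof}
Let $\omega\in F_k\COp(r)$ and $\sharp T = k$.
By~\eqref{eq:treewise}, we have $\omega\circ\mu_T = \nabla(\xi)$ for a tensor $\xi\in\bigotimes_v\Omega^*(\JOp(r_v))$.
Pick a vertex $w$. The form $\omega\circ\mu_T$ vanishes when its argument at $w$ belongs to $\JOp^2(r_w)$.
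Since $\nabla$ is injective, the tensor $\xi$ is killed by the restriction map $\Omega^*(\JOp(r_w))\rightarrow\Omega^*(\JOp^2(r_w))$, applied to the factor $w$.
The kernel of this map is $\NOp(r_w)$. As this holds for every $w$, we get $\xi\in\NOp_T$. This proves one inclusion.

For the converse, we forget about the differential of $\NOp$.
We consider the graded cooperad $\DOp = \Free^c(\NOp)$ and its subcooperad $\DOp' = \Free_{\leq 1}(\NOp) = \QQ 1\oplus\NOp$.
The elements $\alpha\in\NOp$ are primitive in $\DOp'$:
the coproduct $\circ_i^*(\alpha)$ is the sum of the terms $1\otimes\alpha$ and $\alpha\otimes 1$, each of which occurs when the arities allow it.
The projection $\theta: \LOp\rightarrow\VOp$ which kills $1$ and $\JOp^2$ satisfies
\begin{equation*}
\theta(a\circ_i b) = \epsilon(a)\theta(b)+\epsilon(b)\theta(a).
\end{equation*}
Hence the formulas $1\mapsto 1$ and $\alpha\mapsto\alpha\circ\theta$ define a representation of $\DOp'$ on $\POp$,
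that is, a morphism of operads $\POp\rightarrow\DGK(\DOp')$.
We look at the lifting problem
\begin{equation*}
\xymatrix{ & \DGK(\DOp)\ar[d] \\ \POp\ar[r]\ar@{.>}[ur] & \DGK(\DOp'), }
\end{equation*}
where the vertical morphism is the restriction to $\DOp'$. As a simplicial set, we have
\begin{equation*}
\DGK(\DOp)(r) = \DGK(\DOp')(r)\times\prod_b\Omega^{\deg(b)}(\Delta^{\bullet}),
\end{equation*}
where $b$ runs over a homogeneous basis of $\Free_{\geq 2}(\NOp)(r)$, and the restriction is the first projection.
By fact~(a) of \S\ref{forms:definition}, this projection is an acyclic Kan fibration.
Since $\POp$ is cofibrant, the lifting exists.
We obtain a representation $\phi$ of $\DOp$ on $\POp$ such that $\bar{\phi}$ restricts to the inclusion $\NOp(r)\subset\Omega^*(\JOp(r))$ on the cogenerators.
The image of $\phi$ is a representative family, and so lies in $\COp$.

Now let $x\in\NOp_T$ with $\sharp T = k$. By~\eqref{eq:cofree} and~\eqref{eq:treewise}, we have $\phi(x)\circ\mu_T = \nabla(x)$,
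and $\phi(x)\circ\mu_S = 0$ for every other tree $S$ with $\sharp S\geq k$.
Thus $\phi(x)$ belongs to $F_k\COp(r)$ and has $\nabla(x)$ as its leading term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, we have to prove that the inclusion $\COp(r)\subset\Omega^*(\LOp(r))$ is a quasi-isomorphism.
We fix $r$. For $k\geq 1$, Propositions~\ref{prop:leading} and~\ref{prop:forms}(1) give a morphism of short exact sequences of complexes:
\begin{equation*}
\xymatrix@C=1.4em{ 0\ar[r] & F_{k-1}\COp(r)\ar[r]\ar[d] & F_k\COp(r)\ar[r]\ar[d] & \bigoplus_{\sharp T = k}\NOp_T\ar[r]\ar[d]^{\nabla} & 0 \\
0\ar[r] & \Omega^*((\LOp/\JOp^k)(r))\ar[r] & \Omega^*((\LOp/\JOp^{k+1})(r))\ar[r] & \bigoplus_{\sharp T = k}\Omega^*(\VOp_T)\ar[r] & 0. }
\end{equation*}
The right-hand vertical morphism is a quasi-isomorphism by Propositions~\ref{prop:ideal}(3) and~\ref{prop:forms}(3).
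We also have $F_0\COp(r) = \Omega^*((\LOp/\JOp)(r))$, since both sides are $\QQ 1$ for $r=1$ and zero for $r>1$.
By induction and the five lemma, the middle vertical morphism is a quasi-isomorphism for all $k$.

Fix a degree $n$. By Proposition~\ref{prop:ideal}(2), the map $\LOp(r)\rightarrow(\LOp/\JOp^{k+1})(r)$ induces an isomorphism on $\pi_n$ when $k\geq n+r-1$.
By Proposition~\ref{prop:forms}(1), both maps in
\begin{equation*}
\DGH^n(F_k\COp(r))\rightarrow\DGH^n(\Omega^*((\LOp/\JOp^{k+1})(r)))\rightarrow\DGH^n(\Omega^*(\LOp(r)))
\end{equation*}
are then isomorphisms. Since $\COp(r)$ is the union of the complexes $F_k\COp(r)$,
the group $\DGH^n(\COp(r))$ is the colimit of the groups $\DGH^n(F_k\COp(r))$, and the theorem follows.
\end{proof}

The proof shows in addition that the forms of order at most $n+r-1$ suffice to compute $\DGH^n(\POp(r),\QQ)$.
We close with another consequence of Proposition~\ref{prop:model}, which shows that the connectedness assumption of the theorem is necessary
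when the finiteness assumption holds.

\begin{prop}\label{prop:sharpness}
If $\POp$ is any operad in simplicial sets such that $\pi_0(\POp(1))$ is finite, then $\DGH^0(\Omega^*_{\sharp}(\POp)(1)) = \QQ$.
\end{prop}

\begin{proof}
Let $\mathfrak{j}$ be the augmentation ideal of the algebra of the finite monoid $\pi_0(\POp(1))$.
A closed $0$-form in $\COp(1)$ is a function on this monoid whose linear extension vanishes on some power $\mathfrak{j}^m$.
Each element $x$ of the monoid satisfies a relation $x^a = x^b$ with $a<b$.
Since $x^a-1\equiv a(x-1)$ modulo $\mathfrak{j}^2$, and similarly for $b$, we get $x-1\in\mathfrak{j}^2$.
Hence $\mathfrak{j} = \mathfrak{j}^2 = \mathfrak{j}^m$, and our function is constant.
\end{proof}

\end{document}
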